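\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HE}{\mathsf E}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\begin{document}
\title{Pluriharmonic Majorants and Coefficient Multipliers on the Polydisc: An Extremal Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(A(\D^n)\) be the polydisc algebra. We prove that Khintchine's inequality for multiple lacunary power series holds uniformly over all representing measures of the origin, in every dimension. It follows that such a series has a pluriharmonic majorant exactly when its coefficients are square summable.

The proof studies an extremal polynomial together with an extremal measure. If the best constant were large, the measure would regenerate along a chain of boxes, and this is incompatible with extremality.

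As an application, we solve the coefficient multiplier problem of \(A(\D^n)\) for monotone sequences and every \(n\): the monotone multipliers into \(\ell^1\) are the square summable ones.
\end{abstract}

\maketitle

\section{Introduction}

Let \(A(\D^n)\) be the polydisc algebra. A sequence \((m_k)_{k\in\mathbb Z_+^n}\) is a \emph{coefficient multiplier} if
\[
\|m\|_{\mathcal M}=\sup\Bigl\{\sum_k|m_k\widehat f(k)|:\ f\in A(\D^n),\ \|f\|_\infty\le1\Bigr\}<\infty .
\]
Square summable sequences have this property. The converse is due to Paley \cite{Paley} for \(n=1\) and to Kislyakov \cite{Kis81} for \(n=2\). Kislyakov proved more, namely the analytic version of the theorem of de Leeuw, Kahane and Katznelson \cite{dLKK}. Related results can be found in \cite{Fournier,Bourgain,Kis88,KST}. For \(n\ge3\) the converse is an open problem. The general estimate in the literature loses a factor \(\sqrt{\log D}\) on frequencies of size at most \(D\); see \cite{DMP}.

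The main obstacle is the lack of outer functions. An analytic function \(f\) can be truncated analytically if \(|f|^2\le\operatorname{Re}H\) with \(H\) analytic, for then \(f/(1+H)\) is bounded. The functions for which \(|f|^q\) has a pluriharmonic majorant form Lumer's Hardy space \cite{Lumer,RudinL}. In several variables this space is much smaller than \(H^q\); see \cite{Rudin}.

We consider two questions.

\medskip
\noindent\emph{Which lacunary power series in \(n\) variables have a pluriharmonic majorant?}

\smallskip
\noindent\emph{Is every monotone coefficient multiplier of \(A(\D^n)\) square summable?}
\medskip

One inequality answers both. Suppose that each exponent of the polynomial \(f\) has at most \(d\) nonzero binary digits in every variable. We show that
\begin{equation}\label{eq:main}
\|f\|_{L^q(\mu)}\le C(n,d,q)\,\|f\|_{H^2},\qquad q<\infty,
\end{equation}
for \emph{every} probability measure \(\mu\) on \(\T^n\) that represents the origin. Hence a series with such exponents has a pluriharmonic majorant if and only if it lies in \(H^2\). We then deduce that the dyadic means of any coefficient multiplier form a square summable sequence on \(\mathbb Z_+^n\). This settles the multiplier problem for monotone sequences, without a logarithmic loss. We do not settle it for arbitrary sequences.

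For Haar measure, \eqref{eq:main} is classical \cite{Bonami}. For other representing measures, independence of the frequencies is not enough. The polynomial
\[
\sum_{j\le N}z_1^{\,2^{N+1}-2^j}z_2^{\,2^j}
\]
has Sidon spectrum and \(H^2\) norm of order \(\sqrt N\). Yet its modulus is of order \(N\) on the diagonal circle, which carries a representing measure.

We argue by induction on the dimension. Where a polynomial is abnormally large, the induction hypothesis provides analytic functions that are close to \(1\) and have mean zero. We call such events markers. If the best constant is large, an extremal polynomial produces a chain of markers, each of probability close to \(1\). The parts of a polynomial separated by these markers are almost orthogonal, with an error independent of the length of the chain. The extremal polynomial can therefore be split into parts that all fall short of the best constant, which is impossible.

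Several ingredients are classical. The model below is that of Hardy martingales \cite{Garling}, and the return to \(\T^n\) uses Riesz products. Fractional powers of functions with positive real part go back to Kolmogorov's theorem. Products of peak functions in different variables occur in Cole's F. and M. Riesz theorem for the bidisc. Conditioning the future of a sum on its past is Gordin's device \cite{Gordin}.

Section~\ref{sec:setup} introduces the model. Section~\ref{sec:markers} constructs markers, and Section~\ref{sec:regen} develops regeneration and the almost orthogonality theorem. Section~\ref{sec:extremal} contains the extremal argument. The two questions above are answered in the last section.

\section{Background and setup}\label{sec:setup}

Write \([n]=\{1,\dots,n\}\) and \(\Omega=(\T^N)^n\), with variables \(u^i_j\). We call \(i\in[n]\) the direction and \(j\in[N]\) the index. A character is \emph{positive in direction \(i\), with top \(j\)}, if \(u^i_j\) has a positive exponent and no \(u^i_l\) with \(l>j\) occurs. For \(S\subset[n]\) and \(s\in\{0,\dots,N\}^n\) we use three closed subspaces of \(C(\Omega)\).
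\begin{itemize}
\item \(\A^S\) is spanned by the characters that, in each direction \(i\in S\), are positive or involve no variable.
\item \(\J^S_s\) is spanned by the characters that, in each direction \(i\in S\), are positive with top greater than \(s_i\).
\item \(C_s\) consists of the functions of the variables \(u^i_j\) with \(j\le s_i\). These variables generate the \(\sigma\)-field \(\mathcal F_s\).
\end{itemize}
We omit \(S\) when \(S=[n]\). Haar integration in the directions of \(S\) is denoted by \(\HE_S\).

The space \(\A^S\) is an algebra, on which \(\HE_U\) is multiplicative for \(U\subset S\). The space \(\J^S_s\) is stable under multiplication by \(\A^S\) and by \(C_s\). Thus, if a probability measure annihilates \(\J^S_s\), it still does so after conditioning on an event of \(\mathcal F_s\). If \(\varphi\) is holomorphic on an open convex set containing the range of \(H\), then \(\varphi(H)\) is a uniform limit of polynomials in \(H\).

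A probability measure \(\mu\) on \(\Omega\) is \emph{representing} if it agrees with Haar measure on \(\A\). We write \(\E\) and \(\|\cdot\|_q\) for the expectation and the norms relative to \(\mu\). Let \(\mathcal B\subset C(\Omega)\) be a unital subalgebra, and let \(g\) be bounded and upper semicontinuous. By the Hahn--Banach theorem \cite[Chapter II]{Gamelin},
\begin{equation}\label{eq:HB}
\max_\lambda\int g\,d\lambda=\inf\{\HE H:\ H\in\mathcal B,\ \HE H\in\mathbb R,\ \operatorname{Re}H>g\},
\end{equation}
where \(\lambda\) runs over the probability measures that agree with Haar measure on \(\mathcal B\).

An \emph{array} is a polynomial
\[
G=\sum_{p\in[N]^n}a_p\,u^1_{p_1}\cdots u^n_{p_n}.
\]
Its \emph{mass} is \(\|G\|^2=\sum|a_p|^2\), and \(G_R\) is its part supported on \(R\subset[N]^n\). Let \(K_q(n,N)\) be the maximum of \(\|G\|_q/\|G\|\) over all nonzero arrays and all representing measures. This quantity is nondecreasing in \(n\).

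\begin{theorem}\label{thm:K}
For every \(n\) and every \(q<\infty\), \(\sup_NK_q(n,N)<\infty\).
\end{theorem}

For \(n=1\) the only representing measure is Haar measure, and this is Khintchine's inequality. Until the end of Section~\ref{sec:extremal}, we fix \(n\ge2\) and assume the theorem for fewer directions. We also fix a representing measure \(\mu\) and put
\[
K=K_2(n,N)\ge1 .
\]
Constants never depend on \(N\), \(\mu\), or the arrays.\footnote{We write \(A\lesssim B\) for \(A\le CB\). The symbol \(o(1)\) denotes a quantity tending to zero as \(K\to\infty\), uniformly in \(N\), \(\mu\), and the arrays, when the remaining parameters are fixed.}

Marginals of \(\mu\) are representing. The induction hypothesis and Minkowski's inequality therefore give
\begin{equation}\label{eq:sq}
\bigl\|(\HE_S|G|^2)^{1/2}\bigr\|_q\le C_q\|G\|,\qquad S\ne\emptyset .
\end{equation}
In particular, \(\|G\|_q\le C_q\|G\|\) if \(G\) uses only one index in some direction.

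Now freeze the directions outside \(S\), apply \eqref{eq:HB}, and patch with a partition of unity. For each \(\delta>0\) we obtain \(H\in\A^S\) such that
\begin{equation}\label{eq:H}
\operatorname{Re}H>|G|^q,\qquad 0<\HE_SH\le K_q(|S|,N)^q(\HE_S|G|^2)^{q/2}+\delta .
\end{equation}
After integrating out the other variables, we may assume that \(H\) depends only on the variables occurring in \(G\).

\subsection{Boxes and grids}

A \emph{box} is a product of intervals \((s,t]=\prod(s_i,t_i]\). We write \(R<R'\) if \(R\) lies entirely below \(R'\) in every direction. A \emph{chain} is a family totally ordered by this relation. Two boxes are \emph{separated} if their projections are disjoint in every direction. Two sets \emph{cross} if the first lies entirely below the second in one direction and entirely above it in another.

An \emph{\(m\)-grid} for \(G\) divides each direction into at most \(2m\) intervals. We require that each interval be a singleton or define a slab of mass at most \(2\|G\|^2/m\). Any two arrays have a common \(m\)-grid: isolate the \(m\)-quantiles of the average of their normalized mass distributions.

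A box made of cells is \emph{thin} if it lies in one slab. There are at most \((2m)^{2n}\) thin boxes. We put
\[
G^\sharp=\max_{R\text{ thin}}|G_R| .
\]
Suppose that there do not exist \(r\) pairwise separated cells \(c\) with \(|G_c|>a\). Then all such cells are covered by \(r\) slabs in each direction, and hence
\begin{equation}\label{eq:dich}
|G|\le(2m)^na+C_rG^\sharp .
\end{equation}
By the Erd\H os--Szekeres theorem, a sufficiently large family of pairwise separated cells contains a sequence of any prescribed length that is monotone in each direction.

\section{Markers and crossing}\label{sec:markers}

We say that a nonzero array \(G\) is \emph{\(t\)-bad} at the points where
\[
|G|\ge t(\HE_S|G|^2)^{1/2}\quad\text{for all }S\ne\emptyset,
\]
and \emph{\(\eta\)-large} at the points where \(|G|\ge\eta K\|G\|\).

\begin{lemma}\label{lem:bad}
Let \(G_1,\dots,G_{2n}\) be supported on pairwise separated boxes above \(s\), monotone in each direction. Let \(D\) be the set where all these arrays are \(t\)-bad. Suppose that the probability measure \(\lambda\) annihilates \(\J^S_s\), where \(S\ne\emptyset\). Then
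\[
\lambda(D)\le C_qt^{-q}\qquad\text{for every }q,
\]
unless \(S=[n]\) and the boxes form a chain. In that case \(\lambda(D)\lesssim(K/t)^{c_0}\), with \(c_0=1/(4n^2)\).
\end{lemma}

\begin{proof}
Fix \(l\) and \(\emptyset\ne T\subset[n]\). Take \(H\in\A^T\) from \eqref{eq:H} for \(G_l\), with \(\delta=\|G_l\|^q\), and set \(\psi=(H/\HE_TH)^{1/(4n)}\). Then \(\psi\in\A^T\), \(\HE_T\psi=1\), and \(|\arg\psi|<\pi/(8n)\). On \(D\),
\[
|\psi|\ge\tfrac12\bigl(t/K_q(|T|,N)\bigr)^{q/(4n)} .
\]
Suppose that \(\Lambda\ge2\) and that every \(\psi\) used below satisfies \(|\psi|>\Lambda^{2n}\) on \(D\). We show that \(\lambda(D)\lesssim1/\Lambda\). This suffices, because \(T=[n]\) will occur only in the exceptional case, where we take \(q=2\).

For \(U\subsetneq T\), put \(g=\HE_U\psi\) and
\[
\Theta^l_{T,U}=\prod_{i\in T\setminus U}\frac{g-\HE_ig}{g+\Lambda\HE_ig}.
\]
This function belongs to \(\J_s^{T\setminus U}\). It depends only on the variables of \(G_l\), and not on the directions in \(U\). Each factor lies within \(1/\Lambda\) of a number \(z\) with \(|z|\le1\) and \(|\arg z|\le\pi/(4n)\).

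At a point of \(D\), choose \(U\subset T\) maximizing \(\Lambda^{2|U|}|\HE_U\psi|\). Then \(U\ne T\), and each factor of \(\Theta^l_{T,U}\) lies within \(2/\Lambda\) of \(1\).

Let \(S_+\) be the set of directions of \(S\) in which the boxes increase, and put \(S_-=S\setminus S_+\). Define
\[
\Theta_+=\sum_{S_+=T_0\supsetneq T_1\supsetneq\dots\supsetneq T_k=\emptyset}
\Theta^{2n}_{T_0,T_1}\Theta^{2n-1}_{T_1,T_2}\cdots\Theta^{2n-k+1}_{T_{k-1},T_k},
\]
with \(\Theta_+=1\) if \(S_+=\emptyset\). Define \(\Theta_-\) in the same way from \(S_-\) and \(G_1,G_2,\dots\).

In each term of \(\Theta_+\Theta_-\), and in each direction of \(S\), the highest box that occurs supplies a positive top. Thus \(\Theta_+\Theta_-\in\J^S_s\). Each term has at most \(n\) factors, so
\[
\operatorname{Re}\Theta_+\Theta_-\ge1_D-C/\Lambda .
\]
Integration against \(\lambda\) completes the proof.
\end{proof}

\begin{proposition}\label{prop:moments}
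For every \(q<\infty\), \(K_q(n,N)\le C_qK\).
\end{proposition}

\begin{proof}
Let \(\tau(y)\) be the supremum of \(\mu(|G|>yK)\) over all representing measures and all \(G\) with \(\|G\|=1\). Fix \(p>\max(q,4n)\) and an integer \(k\ge4p/c_0\). For large \(y\), take an \(m\)-grid with \(m=\lceil y^{c_0/(8n^2)}\rceil\).

If \(|G|>yK\), then by \eqref{eq:dich} either \(G^\sharp\gtrsim yK\), or some monotone sequence of \(2nk\) separated cells satisfies \(|G_c|>y^{3/4}K\). By \eqref{eq:sq}, outside a set of measure \(Cy^{-p}\) these cells are \(y^{1/2}K\)-bad.

There are at most \(Cy^{kc_0/4}\) such sequences. By Lemma~\ref{lem:bad}, each consists of bad cells with probability at most \(Cy^{-kc_0/2}\). For a chain, we apply the lemma to \(k\) successive groups, conditioning on the earlier ones. Thin boxes in singleton slabs are handled by \eqref{eq:sq}. Therefore
\[
\tau(y)\le Cy^{-p}+(2m)^{2n}\tau(cy\sqrt m).
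\]
The number \(B=\sup_yy^p\tau(y)\) is finite, because \(N\) is finite. Since \(p>4n\), we obtain \(B\le C+B/2\).
\end{proof}

Taking \(q=8n\) gives
\begin{equation}\label{eq:sharp}
\|G^\sharp\|_2\lesssim(m^{-1/4}K+m^{1/4})\|G\| .
\end{equation}

\begin{definition}
An \emph{\(\eta\)-marker} in the box \((s,t]\) is a compact set \(B\in\mathcal F_t\) such that \(\lambda(B)\le\eta\) whenever \(\emptyset\ne S\ne[n]\) and \(\lambda\) is a probability measure annihilating \(\J^S_s\).
\end{definition}

For such \(B\) and \(S\), formula \eqref{eq:HB} gives \(H\in(\mathbb C+\J^S_s)\cap C_t\) with \(\operatorname{Re}H>1_B\) and \(h=\HE H\le2\eta\). The associated \emph{cutoff} \(\Phi=(\sqrt\eta+h)/(\sqrt\eta+H)\) satisfies
\begin{equation}\label{eq:cutoff}
\Phi\in(1+\J^S_s)\cap C_t,\qquad|\Phi|\le1_{B^c}+3\sqrt\eta .
\end{equation}

\begin{lemma}\label{lem:cross}
Fix \(\eta>0\).

\textup{(a)} If \(G\) is supported in a box \(Q\), there is an \(o(1)\)-marker in \(Q\) that contains the set where \(G\) is \(\eta\)-large, up to \(\mu\)-measure \(o(1)\).

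\textup{(b)} If the supports of \(G\) and \(G'\) cross, both arrays are \(\eta\)-large with probability \(o(1)\).
\end{lemma}

\begin{proof}
Let \(\gamma>0\) and \(r\) be given. By \eqref{eq:dich} and \eqref{eq:sharp}, we can fix \(m\) and \(\eta'>0\) so that the following holds for large \(K\). Outside a set of measure \(\gamma\), an \(\eta\)-large array has \(r\) separated cells with \(|G_c|>\eta'K\|G\|\).

By \eqref{eq:sq}, these cells are \(\sqrt K\)-bad outside a further set of measure \(o(1)\). Take the union of the sets \(D\) of Lemma~\ref{lem:bad} over all monotone sequences of separated cells. This union is an \(o(1)\)-marker. Since \(\gamma\) is arbitrary, (a) follows.

For (b), use a common grid and \(r=n+1\). Outside a set of measure \(2\gamma\), we find separated cells \(c,c'\) such that \(G_c\) and \(G'_{c'}\) are \(\eta'\)-large. These cells cross. By (a), it suffices to prove \(\mu(B\cap B')=o(1)\) for \(o(1)\)-markers \(B\) in \(c\) and \(B'\) in \(c'\).

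Let \(S\) be the set of directions in which \(c\) is above \(c'\). With \(H\) and \(h\) chosen for \(B\) and \(S\) as above, put
\[
\Theta=\frac{H^{1/4}-h^{1/4}}{H^{1/4}+h^{1/8}} .
\]
Define \(\Theta'\) in the same way from \(B'\) and \([n]\setminus S\). Then \(\Theta\Theta'\in\J_0\) and \(\operatorname{Re}\Theta\Theta'\ge1_{B\cap B'}-o(1)\). Now integrate.
\end{proof}

\begin{lemma}\label{lem:orth}
If the support of \(G\) lies entirely below that of \(G'\) in some direction, then
\[
|\E\,G'\overline G|\le o(1)K^2\|G\|\|G'\| .
\]
\end{lemma}

\begin{proof}
Assume that the direction is the first one and that \(\|G\|=\|G'\|=1\). Expand \(G'\overline G\) over pairs of cells of a common \(m\)-grid in the directions \(2,\dots,n\).

Consider a pair separated in all these directions. Either the corresponding product belongs to \(\J_0\), or the two supports cross. In the second case its expectation is \(o(K^2)\), by Lemma~\ref{lem:cross}(b) and Proposition~\ref{prop:moments}.

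By inclusion--exclusion, the remaining pairs give fewer than \(2^n\) sums \(\pm\sum_PG'_P\overline{G_P}\). Here \(P\) runs over the intersections of slabs from a fixed nonempty set of directions. If \(P\ne P'\), then either \(G_P\) crosses \(G'_{P'}\), or \(G_{P'}\) crosses \(G'_P\). Hence, outside a set of measure \(o(1)\), at most one \(P\) has both \(G_P\) and \(G'_P\) \(\eta\)-large. It follows that
\[
\E\sum_P|G_P||G'_P|\le2\eta K^2+\E\,G^\sharp G'^\sharp+o(K^2).
\]
By \eqref{eq:sharp}, the right-hand side is at most \((2\eta+Cm^{-1/2}+o(1))K^2\). The parameters \(\eta\) and \(m\) are arbitrary.
\end{proof}

\section{Regeneration and almost orthogonality}\label{sec:regen}

A function \(0\le\beta\le1\) is \emph{\(e\)-regenerative} on \((s,t]\) if, for every \(i\), its distance in \(L^1(\mu)\) to \(\J_s^{[n]\setminus\{i\}}\cap C_t\) is at most \(e\). For such a weight, \(\beta\mu\) behaves like a representing measure beyond \(t\).

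\begin{lemma}\label{lem:restart}
Let \(\beta\) be \(e\)-regenerative on \((s,t]\), and let \(S\ne\emptyset\). Suppose that every point \(p\) of \(G\) satisfies \(p_i>t_i\) for \(i\in S\) and \(p_i\le s_i\) for \(i\notin S\). Then, for \(q\ge2\),
\[
\E\,\beta|G|^q\le K_q(n,N)^q\,\E\,\beta(\HE_S|G|^2)^{q/2}+C_q\sqrt e\,K^q\|G\|^q .
\]
\end{lemma}

\begin{proof}
Take \(H\) from \eqref{eq:H} and put \(H'=H/(1+H/M)\). Then
\[
|H'|\le M,\qquad\HE_SH'\le\HE_SH,\qquad\operatorname{Re}H'\ge|G|^q-|G|^{2q}/M .
\]
Integrating one direction at a time, write \(H'-\HE_SH'=\sum_{i\in S}H^i\), where \(H^i\in\A^S\), \(|H^i|\le2M\), and \(\HE_iH^i=0\). The product of \(H^i\) with any element of \(\J_s^{[n]\setminus\{i\}}\cap C_t\) belongs to \(\J_0\). Hence \(|\E\,\beta H^i|\le2Me\). Choose \(M=K^q\|G\|^q/\sqrt e\), apply Proposition~\ref{prop:moments}, and let \(\delta\to0\).
\end{proof}

The Hermitian form
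\[
\mathcal D(G)=\|G\|^2-K^{-2}\|G\|_2^2
\]
lies between \(0\) and \(\|G\|^2\). We call \(\mathcal D(G)/\|G\|^2\) the \emph{deficit} of \(G\).

\begin{lemma}\label{lem:prob}
For each \(\gamma>0\) there are \(m\) and \(\eta>0\) such that the following holds for large \(K\). If \(G\) has deficit \(d\), then the event \(A\) that some cell of an \(m\)-grid for \(G\) is \(\eta\)-large satisfies \(\mu(A)\ge1-d-\gamma\).
\end{lemma}

\begin{proof}
Let \(\|G\|=1\) and fix an integer \(T\). Attach to each cell a marker from Lemma~\ref{lem:cross}(a). Outside a set of measure \(o(1)\), the marker of every large cell occurs and no two large cells cross. The large cells are then totally ordered by the coordinatewise order \(\le\).

Let \(k_c\) be the greatest length of a chain of large cells \(c'<c\), and put \(\beta_c=\min(k_c/T,1)\). Thus \(\beta_c\le1_A\). Let \(Y_{k,c'}\) be the indicator that \(c'\) is the top of a chain of \(k\) large cells and that no other cell \(\le c'\) is. For given \(i\), take the cutoffs \eqref{eq:cutoff} with \(S=[n]\setminus\{i\}\), and consider
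\[
\frac1T\sum_{k\le T}\sum_{c'<c}Y_{k,c'}\Bigl(1-\prod_{c'<c''<c}\Phi_{c''}\Bigr).
\]
Since \(Y_{k,c'}\) depends only on the variables up to \(c'\), this function is an \(L^1(\mu)\) limit of elements of \(\J^S_0\) that depend only on the variables below \(c\). Off the exceptional set, its \(k\)th summand is \(1+o(1)\) for \(k<k_c\) and vanishes for \(k>k_c\). Hence \(\beta_c\) is \(3/T\)-regenerative below \(c\). Lemma~\ref{lem:restart} gives
\[
\sum_c\E\,\beta_c|G_c|^2\le K^2\bigl(\mu(A)+CT^{-1/2}\bigr).
\]

Off the exceptional set, the large cells with \(k_c<T\) lie in at most \(nT\) slabs. Fourth moments give
\[
\E\max_{\text{slabs }P}\sum_{c\subset P}|G_c|^2\lesssim m^{-1/2}K^2+1 .
\]
Applying Lemma~\ref{lem:orth} to pairs of distinct cells, we conclude that
\[
1-d\le\mu(A)+CT^{-1/2}+\eta^2+CTm^{-1/2}+o(1).
\]
Choose first \(T\), and then \(m\) and \(\eta\).
\end{proof}

\subsection{Shells along a chain of markers}

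Let \(Q_1<\dots<Q_M\) be boxes. Call a point \emph{admissible} if none of its coordinates lies in the corresponding projection of any \(Q_x\). The \emph{level} of a coordinate is the number of boxes below it in that direction. If \(G\) is supported on admissible points, its \emph{shell} \(G_x\), \(0\le x\le M\), consists of the points whose highest level is \(x\).

\begin{theorem}[Almost orthogonality of shells]\label{thm:shell}
Let \(0<\varepsilon\le1/24\). Suppose that each \(Q_x\) has an \(\varepsilon^2\)-marker \(B_x\) with \(\mu(B_x)\ge1-\varepsilon\). Then every array supported on admissible points satisfies
\[
\Bigl|\,\|G\|_2^2-\sum_x\|G_x\|_2^2\Bigr|\lesssim\varepsilon^{2/3}K^2\|G\|^2,
\]
with a constant independent of \(M\).
\end{theorem}

\begin{proof}
We group the shells into random blocks, which become long only where markers fail.

Let \(\|G\|=1\) and put \(\ell_x=\sum_y2^{-|x-y|}\|G_y\|^2\). Place consecutive intervals \(I_x=[\tau_x,\tau_x+\ell_x)\) in \([0,3]\), starting at \(\tau_0=0\). Neighbouring lengths differ by a factor of at most \(2\). Consequently, an interval \(J\) meeting \(I_x\) meets only intervals \(I_y\) with \(\ell_y\le2(\ell_x+|J|)\).

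Let \(b=1_{B_x^c}\) on \(I_x\) for \(x\ge1\), and let \(b=0\) elsewhere. Then \(\E\int b\le3\varepsilon\).

\smallskip
\emph{Step 1. Regenerative weights.}
Let \(\mathcal I\) be the family of dyadic intervals \(I\subset[0,4)\) that contain some \(\tau_x\) with \(\ell_x\le128|I|\). Write \(a_I\) for the left endpoint of \(I\) and \(\widehat I\) for its parent. Define the window
\[
W_I=[a_{\widehat I}-2|I|,\ a_I-|I|).
\]
The windows of successive ancestors are adjacent.

We construct weights \(w_I\in[0,1]\), depending only on the events \(B_x\) for which \(I_x\) meets \(W_I\). They will satisfy
\begin{equation}\label{eq:w}
w_I=1\ \text{ if }\ \operatorname*{avg}_{W_I}b\le2^{-20},\qquad
w_I=0\ \text{ if }\ \operatorname*{avg}_{W_I}b\ge2^{-6}.
\end{equation}

Let \(T=T_I\) be the largest integer such that the intervals \(I_x\subset W_I\) with \(x\ge1\) and \(\ell_x\le T^{-4}|I|\) cover at least a fraction \(1-2^{-20}\) of \(W_I\). Fix a large absolute constant \(T_0\). If there is no such integer \(T\ge T_0\), set \(T_I=1\), and let \(w_I\) be the indicator of the first condition in \eqref{eq:w}.

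Otherwise, divide these intervals into \(T\) consecutive groups, each of total length between \(|W_I|/(2T)\) and \(2|W_I|/T\). Call a group \emph{full} if the mean of \(b\) over it is at most \(2^{-8}\). Fix a nondecreasing Lipschitz function \(\chi\) that equals \(0\) on \([0,1-2^{-8}]\) and \(1\) on \([1-2^{-11},1]\). Let \(w_I\) be the value of \(\chi\) at the fraction of full groups. Then \eqref{eq:w} holds.

The event that a given group is full is a \(CT^{-3}\)-marker in the box spanned by its \(Q_x\). Indeed, under any measure \(\lambda\) as in the definition of a marker, the conditional probability of each \(B_x\) given the past is at most \(\varepsilon^2\). The relative lengths within the group are at most \(2T^{-3}\), so Chebyshev's inequality for martingales applies. Let \(\Phi_1,\dots,\Phi_T\) be the cutoffs of these markers for \(S=[n]\setminus\{i\}\).

Put
\[
\theta_I=\prod_{I\subset I'\in\mathcal I}w_{I'},\qquad\beta_I=\theta_{\widehat I}-\theta_I,
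\]
with \(\theta=1\) and \(T=1\) for \([0,8)\). Write \(w_I=\sum_l\Delta_l\), where \(\Delta_l\) is the increment of \(\chi\) when group \(l\) is counted. Thus \(0\le\Delta_l\le C/T\), and \(\Delta_l=0\) unless that group is full. By \eqref{eq:cutoff},
\[
\Bigl|\theta_I-\sum_l\theta_{\widehat I}\,\Delta_l\Bigl(1-\prod_{l'>l}\Phi_{l'}\Bigr)\Bigr|\lesssim\frac1{T_I}.
\]
The coefficient \(\theta_{\widehat I}\Delta_l\) depends only on variables below group \(l+1\). Hence \(\beta_I\) is \(e_I\)-regenerative, with \(e_I=C(T_I^{-1}+T_{\widehat I}^{-1})\), on the box spanned by the \(Q_x\) for which
\begin{equation}\label{eq:near}
a_I-7|I|\le\tau_x<a_I-|I| .
\end{equation}
If there is no such \(Q_x\), then \(e_I\ge1\), and Proposition~\ref{prop:moments} replaces Lemma~\ref{lem:restart} below.

We claim that
\begin{equation}\label{eq:carleson}
\sum_{I\in\mathcal I}|I|\sqrt{e_I}\lesssim1 .
\end{equation}
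Let \(T\ge T_0\) and \(T_I<T\). One possibility is that \(W_I\) meets \((-\infty,\tau_1)\), which happens for boundedly many \(I\) of each length. Otherwise, a fraction \(2^{-21}\) of \(W_I\) is covered by intervals with \(T^{-4}|I|<\ell_x\le C|I|\). Each \(I_x\) plays this role at \(O(\log T)\) scales. Thus \(\sum_{T_I<T}|I|\lesssim\log T\), which proves \eqref{eq:carleson}.

\smallskip
\emph{Step 2. Random blocks.}
Let \(\xi\) be uniform on \((0,1)\) and independent of everything else. Call \(I\) \emph{stopped} if \(\theta_I<\xi\le\theta_{\widehat I}\). This event has conditional probability \(\beta_I\). Stopped intervals are disjoint and satisfy \(w_I<1\). By \eqref{eq:w} and the weak type inequality for the maximal function,
\begin{equation}\label{eq:stopped}
\E\sum_{I\text{ stopped}}|I|\lesssim\varepsilon .
\end{equation}
Let \(h(x)\) be the length of the stopped interval containing \(\tau_x\), or \(0\) if there is none.

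Set \(P_0=\{0\}\) and \(L_0=\ell_0\). If \(x\) is the first index after \(P_r\), put
\[
L_{r+1}=\max\{\ell_x,\ L_r/2,\ 2^{12}h(x)\},\qquad
P_{r+1}=\{y\ge x:\ \tau_y<\tau_x+L_{r+1}\}.
\]
Call this block \emph{short} if \(L_{r+1}=\ell_x\), in which case it equals \(\{x\}\). Otherwise call it \emph{long}. The block \(P_0\) is short. The intervals of any block \(P_r\) have total length at most \(3L_r\).

Long blocks come in runs. Each run is attached to its own stopped interval \(I\), has \(L=2^{12-j}|I|\) for \(j=0,1,\dots\), and lies in
\[
I^*=[a_I,\ a_I+2^{15}|I|).
\]
By \eqref{eq:stopped}, therefore,
\begin{equation}\label{eq:long}
\E\sum_{P_r\text{ long}}L_r\lesssim\varepsilon .
\end{equation}

Let \(b_r\) be the mean of \(b\) over the intervals of \(P_r\). Unless \(P_r\) is the last block,
\begin{equation}\label{eq:growth}
(b_r+3\varepsilon)L_r^{1/3}\le\tfrac12L_{r+1}^{1/3}.
\end{equation}
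For \(b_r<1/8\) this follows from \(L_{r+1}\ge L_r/2\). Suppose that \(b_r\ge1/8\), and let \(\ell\ge L_r\) be the total length of the block. The dyadic intervals \(I\ni\tau_x\) with \(\ell/64\le|I|<\ell\) belong to \(\mathcal I\). Their windows have total length at most \(4\ell\), and they cover the block except for length \(\ell/16\). One of these intervals therefore has \(w_I=0\). Hence \(h(x)\ge\ell/64\) and \(L_{r+1}\ge64L_r\), which proves \eqref{eq:growth}.

\smallskip
\emph{Step 3. Moments over the blocks.}
Write \(G_P=\sum_{x\in P}G_x\). We show that
\begin{equation}\label{eq:wald}
\E\sum_rL_r^{-2}|G_{P_r}|^6\lesssim K^6 .
\end{equation}
The same proof applies to any part of \(G\). The short blocks are covered by Proposition~\ref{prop:moments}.

For dyadic \(J\subset I^*\), define
\[
G_{I,J}=\sum_{\tau_x\in I^*}\frac{|J\cap I_x|}{\ell_x}G_x,\qquad
t_I^{18}=\sum_{J\subset I^*}\Bigl(\frac{|J|}{|I|}\Bigr)^2\frac{|G_{I,J}|^{18}}{|J|^9}.
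\]
Note that \(\|G_{I,J}\|^2\le|J|\). Decompose a block attached to \(I\) into dyadic intervals, at most two of each length. This gives \(|G_P|\lesssim t_IL^{1/2}(|I|/L)^{1/9}\), so the whole run contributes at most \(C|I|t_I^6\). Since \(\sum_I\beta_I1_I\le1\), H\"older's inequality reduces \eqref{eq:wald} to
\begin{equation}\label{eq:t}
\sum_I|I|\,\E\,\beta_It_I^{18}\lesssim K^{18}.
\end{equation}

Call a level \(x\) \emph{near} for \(I\) if it satisfies \eqref{eq:near}. Call it \emph{old} if \(\tau_x\) lies to the left of that range, and \emph{new} if \(\tau_x\) lies to the right.

Suppose that a point of shell \(y\), with \(\tau_y\in I^*\), has a coordinate of near level \(x\). Then \(|I|<\tau_y-\tau_x<2^{16}|I|\). For a given point this happens for boundedly many \(I\). Let \(G'_{I,J}\) be the part of \(G_{I,J}\) formed by these points. Since \(\E|G'_{I,J}|^{18}\lesssim K^{18}|J|^8\|G'_{I,J}\|^2\), they contribute to \eqref{eq:t} at most
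\[
CK^{18}\sum_I\sum_J\frac{|J|}{|I|}\|G'_{I,J}\|^2\lesssim K^{18}.
\]

Split the remaining points into parts \(G^S_{I,J}\), according to the set \(S\ne\emptyset\) of directions with new level. Let \(G_x^{S,k}\) be the part of \(G_x\) whose levels outside \(S\) are less than \(k\). On \(I_x\) put
\[
v=\ell_x^{-1}\max_{S\ne\emptyset,\,k}\HE_S|G_x^{S,k}|^2,
\]
and let \(v=0\) outside these intervals.

We use M\'oricz's maximal inequality \cite{Moricz}, whose proof applies to any norm. It states that if \(p>2\) and \(\E\|X_l-X_k\|^p\le(\sum_{k<j\le l}c_j)^{p/2}\) for all \(k<l\), then \(\E\max_k\|X_k-X_0\|^p\lesssim(\sum c_j)^{p/2}\). Together with \eqref{eq:sq}, it gives \(\E\,v^{18}\lesssim1\) at every point.

The shell of a point of \(G^S_{I,J}\) is determined by its coordinates in \(S\). Hence \(\HE_S|G^S_{I,J}|^2\le\int_Jv\). By Lemma~\ref{lem:restart},
\[
|J|^{-9}\,\E\,\beta_I|G^S_{I,J}|^{18}\lesssim K^{18}\Bigl(\E\,\beta_I\operatorname*{avg}_Jv^9+\sqrt{e_I}\Bigr).
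\]
The last terms are summed by \eqref{eq:carleson}. With \(\mathsf M\) the Hardy--Littlewood maximal operator, the others give at most
\[
CK^{18}\,\E\sum_I|I|\beta_I\operatorname*{avg}_{I^*}v^9\lesssim K^{18}\,\E\int_0^4\mathsf M(v^9)\lesssim K^{18}.
\]
This proves \eqref{eq:t}.

\smallskip
\emph{Step 4. The cross terms.}
Write \(G=\sum_iG^i\), assigning each point to the first direction in which its highest level is attained. Fix \(i\), and let \(\Phi_x\) be the cutoff of \(B_x\) for \(S=[n]\setminus\{i\}\). If \(Q_x=(s,t]\) and \(y\ge x\), then
\begin{equation}\label{eq:ideal}
(1-\Phi_x)G^i_y\in\J_s .
\end{equation}

Consider the filtration whose \(x\)th \(\sigma\)-field is generated by \(\xi\) and the variables below \(Q_{x+1}\), or by \(\xi\) and all the variables if \(x=M\). Let \(\mathcal H_r\) be its \(\sigma\)-field at the stopping time \(\max P_r\). Both \(P_{r+1}\) and \(L_{r+1}\) are \(\mathcal H_r\)-measurable. Put
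\[
D_r=\E\Bigl[\sum_{x>\max P_r}G^i_x\Bigm|\mathcal H_r\Bigr].
\]

For \(r\ge1\), let \(\Psi_r\) be the mean of the \(\Phi_x\), \(x\in P_r\), with weights \(\ell_x\). Then \(|\Psi_r|\le b_r+3\varepsilon\). Set \(\rho_r=1\) for long blocks and \(\rho_r=\Psi_r\) for short blocks. By \eqref{eq:ideal},
\[
D_{r-1}=\E\bigl[\rho_rG^i_{P_r}+\Psi_rD_r\bigm|\mathcal H_{r-1}\bigr].
\]

Write \([X_r]_p=(\E\sum_r|X_r|^p)^{1/p}\). Multiply the last identity by \(L_r^{1/3}\), and use \eqref{eq:growth} to absorb its second term. H\"older's inequality, \eqref{eq:long}, and \eqref{eq:wald} give
\[
[L_r^{1/3}D_{r-1}]_{6/5}\le2\,[L_r^{-1/3}G^i_{P_r}]_6\,[L_r^{2/3}\rho_r]_{3/2}\lesssim K\varepsilon^{2/3}.
\]
Since \(L_r\le2L_{r+1}\), it follows that \(\E\sum_r|G_{P_r}||D_r|\lesssim\varepsilon^{2/3}K^2\). Summing over \(i\), we obtain
\[
\Bigl|\,\|G\|_2^2-\E\sum_r|G_{P_r}|^2\Bigr|\lesssim\varepsilon^{2/3}K^2 .
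\]
Finally, H\"older's inequality, \eqref{eq:long}, \eqref{eq:wald}, and Proposition~\ref{prop:moments} yield
\[
\E\sum_{P_r\text{ long}}\Bigl(|G_{P_r}|^2+\sum_{x\in P_r}|G_x|^2\Bigr)\lesssim\varepsilon^{2/3}K^2 .
\]
The theorem follows.
\end{proof}

\section{The extremal argument}\label{sec:extremal}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By Proposition~\ref{prop:moments}, it suffices to bound \(K\). Fix a small \(\varepsilon>0\), depending only on \(n\), and suppose that \(K\) can be arbitrarily large. By compactness, choose \(\mu\) and an array \(F\) with \(\|F\|=1\) and \(\|F\|_2=K\).

We first divide \(F\) into slabs in the first direction. If an array has deficit at most \(\varepsilon\), then by \eqref{eq:sq} no single index carries half of its mass. It can therefore be cut into two slabs, each carrying at least a quarter of the mass. By Lemma~\ref{lem:orth}, both have deficit at most \(5\varepsilon\). We keep cutting each slab until its deficit exceeds \(\varepsilon\). This gives consecutive slabs \(F^1,\dots,F^M\) with
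\begin{equation}\label{eq:leaves}
F=\sum_xF^x,\qquad\varepsilon\|F^x\|^2<\mathcal D(F^x)\le5\varepsilon\|F^x\|^2 .
\end{equation}

Next we find a chain of markers. In each slab take an \(m\)-grid for \(F^x\), with \(m=\lceil\varepsilon^{-5}\rceil\). Call a nonzero cell \emph{regular} if its deficit is at most \(1/4\). By Lemmas~\ref{lem:prob} and~\ref{lem:cross}(b), no two regular cells cross, even if they belong to different \(F^x\). By \eqref{eq:sq}, no regular cell lies in a singleton slab.

Lemma~\ref{lem:orth} gives \(\sum_c\mathcal D(F^x_c)\le6\varepsilon\|F^x\|^2\). Hence the irregular cells carry at most a fraction \(24\varepsilon\) of the mass of \(F^x\), and the cells with deficit at most \(12\varepsilon\) carry at least half. A maximal separated family of the latter has at least \(m/(4n)\) members, and it is a chain. Remove its first and last members, and call the remaining ones \emph{candidates}.

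We need the following observation. Let \(c\) be a cell of \(F^x\) that lies below a regular cell \(c^*\) of \(F^x\) in direction \(i\). Then \(c\) lies below all the candidates of \(F^{x+1}\) in that direction, because \(c^*\) does not cross the first removed cell of \(F^{x+1}\). The symmetric statement holds for \(F^{x-1}\). In particular, all the candidates together form a chain.

Choose one candidate \(Q_x\) of each \(F^x\) uniformly at random. The expected mass of the inadmissible points is \(O(1/m)\). We fix a choice for which this mass is at most \(\varepsilon^4\). Apply Lemma~\ref{lem:prob}, with \(\gamma=\varepsilon\), to the part of \(F\) in \(Q_x\). It gives an event \(A_x\) with \(\mu(A_x)\ge1-13\varepsilon\). By Lemma~\ref{lem:cross}(a), \(Q_x\) has an \(o(1)\)-marker of probability at least \(1-14\varepsilon\). Thus Theorem~\ref{thm:shell} applies, with \(14\varepsilon\) in place of \(\varepsilon\).

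Write the admissible part of \(F\) as \(Z+V\), where \(Z\) consists of the points whose coordinates all have the same level. Consider a regular cell of \(F^x\) that lies, in each direction, in neither the first nor the last slab containing a regular cell. By the observation above, it lies between \(Q_{x-1}\) and \(Q_{x+1}\). It does not cross \(Q_x\), so its admissible points belong to \(Z\). Therefore
\[
\|V\|^2\le24\varepsilon+4n/m\lesssim\varepsilon .
\]

By Theorem~\ref{thm:shell}, the Hermitian form \(\|G\|_2^2-\sum_x\|G_x\|_2^2\) has norm at most \(C\varepsilon^{2/3}K^2\). It vanishes at \(Z\), because \(Z_y\overline{Z_x}\in\J_0\) for \(y>x\). Hence
\begin{equation}\label{eq:gain}
\|Z+V\|_2^2\le\sum_x\|Z_x+V_x\|_2^2+C\varepsilon^{7/6}K^2 .
\end{equation}

Each \(V_x\) splits into at most \(n^2\) arrays, each having one direction of level \(x\) and another direction of lower level. Such an array lies below \(Z_x\) in one direction, so Lemma~\ref{lem:orth} applies to the pair. It also crosses \(Q_x\). By Lemma~\ref{lem:cross}(b), it is \(\varepsilon\)-large with probability at most \(\mu(A_x^c)+o(1)\le14\varepsilon\). Proposition~\ref{prop:moments} then gives
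\[
\|V_x\|_2^2\lesssim\sqrt\varepsilon\,K^2\|V_x\|^2 .
\]
Combining these estimates with \eqref{eq:gain}, we obtain
\begin{equation}\label{eq:upper}
K^2=\|F\|_2^2\le\sum_x\|Z_x\|_2^2+\bigl(C\varepsilon^{7/6}+o(1)\bigr)K^2 .
\end{equation}

Let \(Z^x\) be the part of \(Z\) in the slab of \(F^x\). Each shell of \(Z\) meets at most two of these slabs. By Lemma~\ref{lem:orth},
\[
\sum_x\|Z_x\|_2^2=\sum_x\|Z^x\|_2^2+o(K^2).
\]
Since \(\mathcal D(F^x)\le2\mathcal D(Z^x)+2\|F^x-Z^x\|^2\), inequality \eqref{eq:leaves} yields
\[
K^{-2}\|Z^x\|_2^2=\|F^x\|^2-\|F^x-Z^x\|^2-\mathcal D(Z^x)\le(1-\varepsilon/2)\|F^x\|^2 .
\]
Thus \eqref{eq:upper} becomes
\[
1\le1-\varepsilon/2+C\varepsilon^{7/6}+o(1),
\]
which is false for small \(\varepsilon\) and large \(K\).
\end{proof}

\section{Applications}

Let \(P^i_j\) be analytic polynomials with \(|P^i_j|\le1\) on \(\T\). Assume that the lowest frequency of \(P^i_j\) is positive and exceeds the sum of the degrees of the \(P^i_l\), \(l<j\). For \(z\in\T^n\), define
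\[
\mathcal Rg(z)=\int_\Omega g(u)\prod_{i,j}\Bigl(1+\operatorname{Re}\overline{u^i_j}P^i_j(z_i)\Bigr)\,du .
\]
The operator \(\mathcal R\) is positive and unital. It replaces \(u^i_j\) by \(P^i_j/2\) and \(\overline{u^i_j}\) by \(\overline{P^i_j}/2\), and it annihilates every character having an exponent outside \(\{0,\pm1\}\). Hence it maps \(\A\) into \(A(\D^n)\), with \(\mathcal Rg(0)=\HE g\).

\subsection{Lacunary series and Lumer's Hardy spaces}

For each \(i\), let \((\lambda^i_j)_j\) be positive integers with \(\lambda^i_{j+1}\ge2\lambda^i_j\). Let \(\Gamma\) be the set of all \(k\in\mathbb Z_+^n\) such that each \(k_i\) is a sum of at most \(d\) distinct terms \(\lambda^i_j\).

\begin{theorem}
Let \(0<q<\infty\). Inequality \eqref{eq:main} holds for all polynomials with spectrum in \(\Gamma\) and all measures representing the origin. If \(f\) is holomorphic in \(\D^n\) with spectrum in \(\Gamma\), then
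\[
|f|^q\text{ has a pluriharmonic majorant}\quad\Longleftrightarrow\quad\sum_k|\widehat f(k)|^2<\infty .
\]
\end{theorem}

\begin{proof}
For \eqref{eq:main}, we may assume that \(q\ge2\) and that each \(k_i\) has exactly \(d_i\) summands. Colour the terms \(\lambda^i_j\) independently and uniformly with \(d_i\) colours. Keep the monomials whose \(r\)th summand has colour \(r\), for every \(r\) and \(i\). The average of the resulting polynomials is a fixed positive multiple of \(f\). It therefore suffices to treat a single colouring.

Regard each pair \((i,r)\) as a direction, so that there are \(n'=\sum d_i\) directions. Form \(\mathcal R\) from the monomials \(z_i^{\lambda^i_j}\). In a nontrivial character of \(\A\), the largest \(\lambda^i_j\) occurring for a given \(i\) is the top of its colour, so it has a positive exponent. Hence \(\mathcal R^*\mu\) is representing. Moreover, \(f=2^{n'}\mathcal RG\) for an array \(G\) with \(\|G\|=\|f\|_{H^2}\). Jensen's inequality and Theorem~\ref{thm:K} give \eqref{eq:main}.

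Now let \(f\in H^2\). Apply the analogue of \eqref{eq:HB} on \(\T^n\) to the partial sums \(f_N\). We obtain \(H_N\in A(\D^n)\) with \(0<H_N(0)\le C\) and \(|f_N|^q\le\operatorname{Re}H_N\) on \(\T^n\), hence in \(\D^n\). These functions form a normal family, and the real part of any limit majorizes \(|f|^q\).

Conversely, a majorant implies that \(f\in H^q\). By \eqref{eq:main} for Haar measure and H\"older's inequality, \(f\in H^2\).
\end{proof}

In particular, every \(f\in H^2\) with spectrum in \(\Gamma\) is a quotient of the bounded functions \(f/(1+H)\) and \(1/(1+H)\). Its zero set is thus the zero set of a bounded function. This fails for general \(H^2\) functions when \(n\ge2\); see \cite{Rudin}.

\subsection{Coefficient multipliers}

Put \(\Delta_j=[2^j-1,2^{j+1}-1)\cap\mathbb Z\) for \(j\ge0\). For \(j\in\mathbb Z_+^n\), put \(\Delta_j=\prod_i\Delta_{j_i}\).

\begin{theorem}
Let \(\alpha^1,\dots,\alpha^n\) be nonnegative sequences, each of \(\ell^2\) norm at most \(1\) on every dyadic block. Then every coefficient multiplier of \(A(\D^n)\) satisfies
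\begin{equation}\label{eq:mult}
\sum_{j\in\mathbb Z_+^n}\Bigl(\sum_{k\in\Delta_j}|m_k|\,\alpha^1_{k_1}\cdots\alpha^n_{k_n}\Bigr)^2\le C_n\|m\|_{\mathcal M}^2 .
\end{equation}
If \(|m_k|\) is nonincreasing in each index, then
\[
\|m\|_{\mathcal M}\le\|m\|_{\ell^2}\le C_n\|m\|_{\mathcal M}.
\]
\end{theorem}

\begin{proof}
The theorem of \cite{dLKK} states that every sequence in the unit ball of \(\ell^2(\mathbb Z)\) is majorized by the moduli of the Fourier coefficients of a continuous function of norm at most \(C\). Apply it on each block, and convolve with a de la Vall\'ee Poussin kernel. We obtain polynomials \(P^i_j\) with \(|P^i_j|\le1\), spectrum in \([2^{j-1},2^{j+2}]\), and
\[
|\widehat{P^i_j}(k+1)|\ge c\,\alpha^i_k,\qquad k\in\Delta_j .
\]
It suffices to prove \eqref{eq:mult} for finitely many \(j\), with each \(j_i\) in a fixed residue class modulo \(4\). The frequency condition in the definition of \(\mathcal R\) then holds.

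Let \(G\) be an array with \(\|G\|=1\). By Theorem~\ref{thm:K} and \eqref{eq:HB}, there is \(H\in\A\) with \(\operatorname{Re}H\ge|G|^2\) and \(\HE H\le C\). Put \(\Phi=1/(1+\delta H)\). Then
\[
|G\Phi|\le\delta^{-1/2},\qquad|1-\Phi|\le1,\qquad\HE|1-\Phi|^2\le2(1-\HE\Phi)\le C\delta .
\]
For small \(\delta\), Khintchine's inequality gives \(\HE|G-G\Phi|^2\le1/4\). Repeat the construction for the orthogonal projection of \(G-G\Phi\) onto the space of arrays, and sum the resulting series. We obtain \(g\in\J_0\) with \(\|g\|_\infty\le C\), whose projection onto the arrays is \(G\).

Suppose that \(G\) has coefficients \(b_j\ge0\). For \(\zeta\in\Omega\), the function
\[
f_\zeta=(z_1\cdots z_n)^{-1}\mathcal R[g(\zeta\,\cdot)]
\]
belongs to \(A(\D^n)\) and has norm at most \(C\). Integrating \(f_\zeta\) against \(\overline{\zeta^1_{j_1}\cdots\zeta^n_{j_n}}\) gives \(2^{-n}b_j\prod_iz_i^{-1}P^i_{j_i}(z_i)\). Therefore
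\[
\sum_jb_j\sum_{k\in\Delta_j}|m_k|\,\alpha^1_{k_1}\cdots\alpha^n_{k_n}
\lesssim\int_\Omega\sum_k|m_k\widehat{f_\zeta}(k)|\,d\zeta\lesssim\|m\|_{\mathcal M}.
\]
This is \eqref{eq:mult}, by duality.

Finally, take \(\alpha^i=2^{-j/2}\) on the \(j\)th block. Then \eqref{eq:mult} reads
\[
\sum_j|\Delta_j|\Bigl(\operatorname*{avg}_{\Delta_j}|m|\Bigr)^2\lesssim\|m\|_{\mathcal M}^2 .
\]
If \(|m|\) is nonincreasing in each index, its values on \(\Delta_j\) are at most its mean over \(\Delta_{j'}\), where \(j'_i=\max(j_i-1,0)\). Hence \(\|m\|_{\ell^2}\lesssim\|m\|_{\mathcal M}\). The reverse inequality follows from Parseval's identity.
\end{proof}

\end{document}
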